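\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\bar{\mathbb{P}}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Random interlacements on weighted Galton-Watson trees]{The quenched phase transition of random interlacements on weighted Galton-Watson trees}
\author{Claude}
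\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the critical parameter $u^*$ of the vacant set of random interlacements on a Galton-Watson tree in which the number of children of a vertex and the conductances leading to them have an arbitrary joint law, and we decide when $u^*$ is finite. On almost every tree, we prove that the percolation probability is analytic below $u^*$, and we find the exact decay rate of the one-arm probability above $u^*$. Under a condition which holds for every offspring law when the conductances are constant or i.i.d., we also obtain a convergent expansion at $u^*$, exact asymptotics for the critical cluster, and its convergence to the Brownian continuum random tree.
\end{abstract}
\maketitle

\section{Introduction}

This note describes the phase transition of the vacant set of random interlacements on a typical realization of a Galton-Watson tree. For unit conductances, M. Tassy \cite{Tas} proved that the critical parameter is deterministic and non-trivial, and found the equation that it solves. We compute this parameter for general random conductances. We then determine how the vacant cluster of the root behaves, on almost every tree, below, above and at the critical parameter.

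Random interlacements were constructed by A.S. Sznitman \cite{Szn} on $\mathbb{Z}^d$ and by A. Teixeira \cite{Tei} on transient weighted graphs. At level $u>0$ they form a Poisson cloud of doubly infinite random walk paths, and the vacant set $\cV$ consists of the vertices which no path visits. On a weighted tree $T$, the law $Q_u^T$ of $\cV$ is determined by
\begin{equation}\label{eq:law}
Q_u^T[K\subset\cV]=e^{-u\capa_T(K)},\qquad K\subset T\text{ finite}.
\end{equation}
On a finite or recurrent tree all capacities are $0$ and we put $\cV=T$. We write $E_u^T$ for the expectation under $Q_u^T$. The critical parameter $u_T^*$ is the infimum of the levels at which $\cV$ has a.s. no infinite component. Let $\cC$ be the component of the root $\rt$ in $\cV$, which is empty if $\rt\notin\cV$. Let $\cD$ be its height and let
\[
\theta_u(T)=Q_u^T[\,|\cC|=\infty\,].
\]

Our tree is built as follows, under a probability $\PP$. The root has $Z<\infty$ children, joined to it by edges of conductances $c_1,\dots,c_Z\in(0,\infty)$. Every other vertex reproduces according to an independent copy of $(Z;c_1,\dots,c_Z)$. The law of this vector is arbitrary, except that
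\begin{equation}\tag{A0}\label{A0}
1<\EE[Z]\le\infty .
\end{equation}
Let $f$ be the generating function of $Z$, $q$ the extinction probability, and $\Pb$ the law of $T$ given non-extinction. Put $\chi=\chi(T)=\capa_T(\{\rt\})$ and $\phi(c,t)=ct/(c+t)$. For numbers $u\ge0$ and $c>0$, set
\[
A_u=\EE\big[e^{-u\chi}\big],\qquad \cL_u(c)=\EE\big[e^{-u\phi(c,\chi)}\big].
\]
Finally define
\begin{equation}\label{eq:m}
m(u)=\EE\Big[\sum_{i=1}^Z\prod_{j\ne i}\cL_u(c_j)\Big]\in(0,\infty],\qquad u^*=\inf\{u>0:m(u)\le1\}.
\end{equation}

\begin{thm}\label{thm:1}
Assume \eqref{A0}. Then $u^*>0$, and
\begin{equation}\label{eq:finite}
u^*<\infty\iff \EE\Big[Z\prod_{i=1}^Z\big(q+(1-q)e^{-v\min(c_i,1)}\big)\Big]<\infty\ \text{ for some }v>0.
\end{equation}
For $\Pb$-a.e. tree $T$,
\begin{gather}
u_T^*=u^*,\quad\text{and}\quad\theta_u(T)>0\text{ if and only if }u<u^*;\label{eq:crit}\\
u\mapsto\theta_u(T)\text{ is continuous on }(0,\infty)\text{ and real analytic on }(0,u^*);\label{eq:analytic}\\
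\lim_{n\to\infty}\frac1n\log Q_u^T[\cD\ge n]=u\min_{u^*\le v\le u}\frac{\log m(v)}{v}<0\quad\text{for all }u>u^*.\label{eq:rate}
\end{gather}
\end{thm}

At the critical point we need one more hypothesis:
\begin{equation}\tag{A1}\label{A1}
\EE\Big[\exp\Big(\varepsilon Z-\sum_{i=1}^Z\min(c_i,1)\Big)\Big]<\infty\quad\text{for some }\varepsilon>0.
\end{equation}
If the conductances are i.i.d. and independent of $Z$, this expectation equals $f(e^\varepsilon\EE[e^{-\min(c_1,1)}])$, which is at most $1$ for small $\varepsilon$. So in that case, and in particular in the setting of \cite{Tas}, \eqref{A1} holds for \emph{every} offspring law, even one of infinite mean. It also holds for arbitrary conductances when $Z$ has an exponential moment.

\begin{thm}\label{thm:2}
Assume \eqref{A0} and \eqref{A1}. Then $u^*<\infty$, $m(u^*)=1$, and the constants
\[
\kappa=-m'(u^*),\qquad\sigma^2=A_{u^*}\,\EE\Big[\sum_{i\ne j}\prod_{l\ne i,j}\cL_{u^*}(c_l)\Big]
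\]
lie in $(0,\infty)$. There is a non-random $\delta>0$ such that the following holds for $\Pb$-a.e. tree $T$. The $Q_{u^*}^T$-expected number of vertices of $\cC$ in generation $n$ converges to a limit $W=W(T)\in(0,\infty)$. There is a convergent expansion
\begin{equation}\label{eq:beta}
\theta_u(T)=\frac{2\kappa W}{\sigma^2}(u^*-u)+\sum_{k\ge2}a_k(T)(u^*-u)^k,\qquad u^*-\delta<u\le u^*.
\end{equation}
As $n\to\infty$,
\begin{equation}\label{eq:tails}
Q_{u^*}^T[\cD\ge n]\sim\frac{2W}{\sigma^2n},\qquad Q_{u^*}^T[\,|\cC|\ge n]\sim W\sqrt{\frac{2}{\pi\sigma^2n}}.
\end{equation}
Finally, let $\mathsf S(t)$ denote a finite tree $t$ with its uniform probability measure and its graph distance multiplied by $\sigma/(2\sqrt{|t|})$. Then
\begin{equation}\label{eq:crt}
\text{under }Q_{u^*}^T\big[\,\cdot\bigm||\cC|\ge n\big],\quad\mathsf S(\cC)\longrightarrow\mathcal T_{\mathbf e}\quad\text{in law}
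\end{equation}
for the Gromov-Hausdorff-Prokhorov (GHP) topology, where $\mathcal T_{\mathbf e}$ is the continuum random tree coded by the normalized Brownian excursion.
\end{thm}

For unit conductances $m(u)=f'(\cL_u(1))$, and $m(u)=1$ is the equation of \cite{Tas}. Drewitz, Gallo and Pr\'evost \cite{DGP} studied the present class of weighted trees, with $\EE[\sum_ic_i]<\infty$. They showed that the critical parameter is positive, observed that the proof of \cite{Tas} adapts to i.i.d. conductances, and found that for dependent conductances the critical parameter can be infinite. Statements \eqref{eq:finite} and \eqref{eq:crit} settle the general case. As far as we know, the analyticity in \eqref{eq:analytic} and the results \eqref{eq:rate}--\eqref{eq:crt} are new even for unit conductances. The related problem of the vacant set of a random walk on a finite random graph is treated in \cite{Was,CH}.

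For Bernoulli percolation on Galton-Watson trees, quenched smoothness and asymptotic expansions of the percolation probability are due to Michelen, Pemantle and Rosenberg \cite{MPR}; see also \cite{GP} for analyticity in Bernoulli percolation. The analogues of \eqref{eq:tails} and \eqref{eq:crt} are due to Michelen \cite{Mic}, Archer and Vogel \cite{AV}, and Archer and Lions \cite{AL}. In that model a heavy-tailed offspring law changes the exponents. Theorem \ref{thm:2} shows that for interlacements with i.i.d. conductances it never does.

The obstacle to quenched results is that the probability for a vertex to be vacant depends on the entire tree. The expected generation sizes of $\cC$ are therefore not adapted to the generations of $T$, and the martingale used for Bernoulli percolation is not available. We replace it by a linear operator on functions of the tree, which turns out to have a spectral gap in $L^2(\PP)$. We also regard the recursion satisfied by $\theta_u$ as a holomorphic equation in $L^1(\PP)$ or $L^2(\PP)$.

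Section 2 collects notation and known results. Sections 3, 4 and 5 prove Theorem \ref{thm:1}. The spectral gap and \eqref{eq:beta} are proved in Section 6, and \eqref{eq:tails} and \eqref{eq:crt} in Section 7.

\section{Definitions and preliminary results}

For a vertex $x$, let $|x|$ be its generation, $\hat x$ its parent, and $c_x$ the conductance of the edge $\{\hat x,x\}$. We write $y\le x$ if $y$ lies on the path from $\rt$ to $x$. The weighted tree formed by $x$ and its descendants is $T_x$. The children of the root are called $1,\dots,Z$. Given $(Z;c_1,\dots,c_Z)$, the trees $T_1,\dots,T_Z$ are independent copies of $T$; we call this the branching property. Norms $\|\cdot\|_p$ refer to the complex space $L^p=L^p(\PP)$ of functions of $T$.

The random walk on $T$ chooses an edge with probability proportional to its conductance. The capacity $\capa_T(K)$ is the sum, over $x\in K$, of the total conductance at $x$ times the probability that the walk from $x$ never returns to $K$. Equivalently, it is the effective conductance between $K$ and infinity. We put
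\[
\chi_x=\chi(T_x),\qquad\gamma_x=\phi(c_x,\chi_x),\qquad b_x=\sum_{y\ne x:\ \hat y=\hat x}\gamma_y,\qquad V(x)=\sum_{\rt<y\le x}b_y.
\]
The series and parallel laws give $\chi=\sum_i\gamma_i$ and, for a finite connected set $K\ni\rt$,
\[
\capa_T(K)=\sum_{y\notin K:\ \hat y\in K}\gamma_y=\chi+\sum_{x\in K\setminus\{\rt\}}(\chi_x-\gamma_x).
\]
The events $\{K\subset\cC\}$ determine the law of $\cC$, so \eqref{eq:law} yields the following form of Teixeira's description.

\begin{thm}[Theorem 5.1 of \cite{Tei}]\label{thm:tei}
Under $Q_u^T$, $\cC$ is distributed as the open cluster of the root when the vertices are opened independently, the root with probability $e^{-u\chi}$ and each $x\ne\rt$ with probability $e^{-u(\chi_x-\gamma_x)}$.
\end{thm}

In particular $\cC$ is stochastically decreasing in $u$. Write $\cC_x=\cC\cap T_x$. We view it as an ordered tree rooted at $x$, which is empty if $x\notin\cC$. If $F$ is a bounded function vanishing on the empty tree, Theorem \ref{thm:tei} gives
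\begin{equation}\label{eq:path}
Q_u^T[x\in\cC]=e^{-u(V(x)+\chi_x)},\qquad E_u^T[F(\cC_x)]=e^{-uV(x)}E_u^{T_x}[F(\cC)].
\end{equation}
Given $\rt\in\cV$, the trees $\cC_i$ are independent, and $\cC_i$ is infinite with probability $e^{u\gamma_i}\theta_u(T_i)$. Hence
\begin{equation}\label{eq:Phi}
\theta_u=\Phi(u,\theta_u),\qquad\text{where}\quad\Phi(u,G)(T)=e^{-u\chi}-\prod_{i=1}^Z\big(e^{-u\gamma_i}-G(T_i)\big).
\end{equation}
The linear part of $\Phi(u,\cdot)$ is the operator
\[
\cM_uG(T)=\sum_{i=1}^Ze^{-ub_i}G(T_i).
\]
Since $b_i$ does not involve $T_i$, we have for $G\ge0$
\begin{equation}\label{eq:M}
\cM_u^kG=\sum_{|x|=k}e^{-uV(x)}G(T_x),\quad\EE[\cM_uG]=m(u)\EE[G],\quad m(u)=\EE\Big[\sum_ie^{-ub_i}\Big].
\end{equation}

A property of weighted trees is called \emph{inherited} if every finite tree has it and it passes from $T$ to each $T_i$. We recall the classical zero-one law, whose proof is unaffected by the weights.

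\begin{lem}[see \cite{LP} or \cite{Tas}]\label{lem:01}
An inherited property has $\Pb$-probability $0$ or $1$.
\end{lem}

We also need the transience criterion of Lyons and Pemantle \cite{LPem}, in the following special case of the version for dependent marks.

\begin{thm}[Theorem 1.1 of \cite{Far}]\label{thm:far}
Consider a Galton-Watson tree in which the vertices give positive marks to their children, the vectors of marks $(\beta_i)$ being i.i.d. Suppose that the number of children is bounded and that the marks lie in a compact subset of $(0,\infty)$. Give the edge $\{\hat x,x\}$ the conductance $\prod_{\rt<y\le x}\beta_y$. If $\EE[\sum_i\beta_i^p]>1$ for all $p\in[0,1]$, this network is transient with positive probability.
\end{thm}

Among the first $k$ children of each vertex of $T$, keep those with $c_x\ge1/k$. For large $k$ this gives a supercritical Galton-Watson tree. Theorem \ref{thm:far} with all marks equal to $1$ and Rayleigh's monotonicity principle show that $\PP[\chi>0]>0$. As $\{\chi=0\}$ is inherited, $T$ is $\Pb$-a.s. transient. In particular
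\begin{equation}\label{eq:AL}
0<A_u<\cL_u(c)<1\qquad\text{for all }u,c>0.
\end{equation}

\section{Constancy and characterization of $u^*$}

The next proposition identifies the annealed law of $\cC$. For unit conductances, the annealed recursion in Section 4 of \cite{Tas} amounts to iterating $g_u$.

\begin{prop}\label{prop:gw}
Under $\PP\otimes Q_u^T$ conditioned on $\{\rt\in\cV\}$, an event of probability $A_u$, the cluster $\cC$ is a Galton-Watson tree with generating function
\[
g_u(s)=\frac1{A_u}\EE\Big[\prod_{i=1}^Z\big(\cL_u(c_i)-A_u+A_us\big)\Big].
\]
Its offspring law has mean $m(u)$ and gives positive mass to $0$, $1$ and $2$.
\end{prop}

\begin{proof}
Let $I$ be a finite set of positive integers and let $\cB_i$, $i\in I$, be measurable sets of non-empty trees. Consider the event that the root is vacant, that its set of vacant children is $I$, and that $\cC_i\in\cB_i$ for all $i\in I$. By Theorem \ref{thm:tei} and $\chi=\sum_i\gamma_i$, its $Q_u^T$-probability is
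\[
1_{I\subset\{1,\dots,Z\}}\prod_{j\le Z,\ j\notin I}\big(e^{-u\gamma_j}-e^{-u\chi_j}\big)\prod_{i\in I}Q_u^{T_i}[\cC\in\cB_i].
\]
Let $\Lambda$ be the conditional annealed law of $\cC$. By the branching property, the expectation of the last expression is
\[
\EE\Big[1_{I\subset\{1,\dots,Z\}}\,A_u^{|I|}\prod_{j\le Z,\ j\notin I}\big(\cL_u(c_j)-A_u\big)\Big]\prod_{i\in I}\Lambda(\cB_i).
\]
Thus under $\Lambda$, given the number of children of the root, their subtrees are independent with law $\Lambda$. This characterizes a Galton-Watson law. Summing over $I$ with weights $s^{|I|}/A_u$ gives $g_u$, and $g_u'(1-)=m(u)$ by monotone convergence. The last claim follows from \eqref{eq:AL} and $\PP[Z\ge2]>0$.
\end{proof}

By \eqref{eq:M} and monotone convergence, $m$ is non-increasing and right-continuous, with $m(0)=\EE[Z]>1$. Therefore $u^*>0$, and $m(u)>1$ if and only if $u<u^*$. On any half-line $[v,\infty)$ where it is finite, $m$ is continuous. It is also strictly decreasing there, because some $b_i$ is positive with positive probability.

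\begin{proof}[Proof of \eqref{eq:crit}]
By Proposition \ref{prop:gw}, $\EE[\theta_u]>0$ if and only if $u<u^*$. By \eqref{eq:path}, $\theta_u(T)\ge e^{-ub_i}\theta_u(T_i)$, so $\{\theta_u=0\}$ is inherited. Hence $\Pb$-a.s. we have $\theta_u>0$ for all rational $u<u^*$, and $\theta_{u^*}=0$ if $u^*<\infty$. Monotonicity in $u$ gives the second assertion. By Corollary 3.2 of \cite{Tei}, $\cV$ has an infinite component with positive probability if and only if $\theta_u(T)>0$. So $u_T^*=u^*$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:finite}]
If $m$ is finite somewhere, dominated convergence gives
\begin{equation}\label{eq:minf}
\lim_{u\to\infty}m(u)=\EE\Big[\sum_i1_{b_i=0}\Big]=f'(q)<1.
\end{equation}
So $u^*<\infty$ if and only if $m(u)<\infty$ for some $u$. By \eqref{eq:AL}, this is equivalent to $\EE[Z\prod_i\cL_u(c_i)]<\infty$ for some $u$.

Write $\cL_u=q+(1-q)\bar\cL_u$, where $\bar\cL_u(c)=\Eb[e^{-u\phi(c,\chi)}]$. We have
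\begin{equation}\label{eq:phi}
\min(c,1)\,\phi(1,t)\le\phi(c,t)\le\min(c,t).
\end{equation}
Together with Jensen's inequality, this gives
\[
e^{-v_1\min(c,1)}\le\bar\cL_u(c)\le e^{-v_2\min(c,1)},
\]
where $v_1=\max(u,-\log\Eb[e^{-u\chi}])$ and $v_2=-\log\bar\cL_u(1)$. Since $v_1<\infty$ for each $u$, and $v_2\to\infty$ as $u\to\infty$, the equivalence \eqref{eq:finite} follows.
\end{proof}

\section{Analyticity below $u^*$}

We begin with two lemmas, both of which will be used again at $u^*$.

\begin{lem}\label{lem:hol}
Let $p\in\{1,2\}$ and put $\ell_{u,G}(c)=\|e^{-u\phi(c,\chi)}-G\|_p^p$. Let $O$ be an open subset of $\{\operatorname{Re}u>0\}\times L^p$. Suppose that the variables $\prod_i\ell_{u,G}(c_i)$, $(u,G)\in O$, are bounded by a single integrable variable. Then $\Phi:O\to L^p$ is holomorphic, and can be differentiated separately on each event $\{Z=k\}$.
\end{lem}

\begin{proof}
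Let $\Phi_k=1_{Z=k}\Phi$. Expanding the product in \eqref{eq:Phi} writes $\Phi_k$ as a finite sum of terms $\pm1_{Z=k}e^{-uX}\prod_{i\in I}G(T_i)$ with $X\ge0$. The map $u\mapsto e^{-uX}$ is holomorphic from the right half-plane to $L^\infty$. By independence, $(G_i)_{i\in I}\mapsto1_{Z=k}\prod_{i\in I}G_i(T_i)$ is a bounded multilinear map from $(L^p)^I$ to $L^p$. So $\Phi_k$ is holomorphic. Moreover
\[
\Big\|\Phi(u,G)-\sum_{k\le n}\Phi_k(u,G)\Big\|_p^p\le2\,\EE\Big[1_{Z>n}\Big(1+\prod_i\ell_{u,G}(c_i)\Big)\Big],
\]
which tends to $0$ uniformly on $O$.
\end{proof}

\begin{lem}\label{lem:as}
Let $G_u=\sum_ka_k(u-u_0)^k$ be holomorphic on $\{|u-u_0|<\delta\}$ with values in $L^1$. Suppose that $G_u=\theta_u$ in $L^1$ for each $u$ in an open interval $J$ contained in this disc. Then for $\PP$-a.e. $T$, the series $\sum_ka_k(T)(u-u_0)^k$ has radius of convergence at least $\delta$ and equals $\theta_u(T)$ for all $u\in J$.
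\end{lem}

\begin{proof}
For $s<\delta$ we have $\EE[\sum_k|a_k|s^k]<\infty$, which gives the claim on the radius. Almost surely the sum of the series equals $\theta_u(T)$ at every rational point of $J$. The sum is continuous in $u$ and $\theta_u(T)$ is monotone, so they agree on all of $J$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:analytic}]
Let $\eta_u$ be the extinction probability for $g_u$, so that
\[
r_u:=\EE[\theta_u]=A_u(1-\eta_u).
\]
The function $g_u(s)-s$ is positive on $[0,\eta_u)$ and negative on $(\eta_u,1)$, and it is continuous in $u$ by bounded convergence. Hence $\eta_u$ and $r_u$ are continuous on $(0,\infty)$. By monotonicity $\|\theta_u-\theta_v\|_1=|r_u-r_v|$, so $u\mapsto\theta_u$ is continuous in $L^1$. If $u^*<\infty$, monotonicity also shows that $\theta_u(T)\to0$ a.s. as $u\uparrow u^*$. It remains to prove analyticity.

Fix $u_0\in(0,u^*)$ and take $p=1$. Since $0\le\theta_{u_0}\le e^{-u_0\chi}\le e^{-u_0\phi(c,\chi)}$, we have for all $c$
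\[
\ell_{u_0,\theta_{u_0}}(c)=\cL_{u_0}(c)-r_{u_0}\le1-r_{u_0}<1.
\]
Also $\sup_{t\ge0}|e^{-ut}-e^{-u_0t}|\to0$ as $u\to u_0$ in $\mathbb C$. Thus $\sup_c\ell_{u,G}(c)\le1$ in a neighbourhood of $(u_0,\theta_{u_0})$, and $\Phi$ is holomorphic there by Lemma \ref{lem:hol}. Its derivative in $G$ at this point is
\[
H\longmapsto\sum_iH(T_i)\prod_{j\ne i}\big(e^{-u_0\gamma_j}-\theta_{u_0}(T_j)\big).
\]
By the branching property, the norm of this operator on $L^1$ is at most
\[
\EE\Big[\sum_i\prod_{j\ne i}\big(\cL_{u_0}(c_j)-r_{u_0}\big)\Big]=g_{u_0}'(\eta_{u_0})<1,
\]
where the inequality holds because $g_{u_0}$ is supercritical.

By the holomorphic implicit function theorem in Banach spaces, the solutions of $G=\Phi(u,G)$ near $(u_0,\theta_{u_0})$ form the graph of a holomorphic map $u\mapsto G_u$. By \eqref{eq:Phi} and continuity in $L^1$, $G_u=\theta_u$ for real $u$ near $u_0$. We conclude by Lemma \ref{lem:as}, covering $(0,u^*)$ with countably many such neighbourhoods.
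\end{proof}

\section{The rate of decay above $u^*$}

Suppose that $u^*<\infty$ and let $\alpha(u)$ be the limit announced in \eqref{eq:rate}. By the properties of $m$ found in Section 3, $\alpha$ is continuous and negative on $(u^*,\infty)$. Since $m>1$ on $[0,u^*)$, we have
\begin{equation}\label{eq:alpha}
m(pu)\ge e^{p\alpha(u)}\qquad\text{for all }p\in[0,1].
\end{equation}
For the lower bound we cut the tree into independent blocks and then use the weighted second moment method of Lyons \cite{Lyo}.

\begin{proof}[Proof of \eqref{eq:rate}]
By monotonicity in $u$ and continuity of $\alpha$, it is enough to treat a fixed $u>u^*$.

\emph{Upper bound.} Let $v\in[u^*,u]$ attain the minimum in \eqref{eq:rate}. By \eqref{eq:M}, Markov's inequality and the Borel-Cantelli lemma, a.s. $\sum_{|x|=n}e^{-vV(x)}\le n^2m(v)^n$ for large $n$. Then by \eqref{eq:path},
\[
Q_u^T[\cD\ge n]\le\sum_{|x|=n}e^{-uV(x)}\le\Big(\sum_{|x|=n}e^{-vV(x)}\Big)^{u/v}\le n^{2u/v}e^{n\alpha(u)}.
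\]

\emph{Construction of the blocks.} Fix $\lambda>e^{-\alpha(u)}>1$. By \eqref{eq:alpha} and $m(0)>1$, we have $\lambda^pm(pu)>1$ for all $p\in[0,1]$. Let $\gamma_x^{(l)}$ be the effective conductance between $\hat x$ and the vertices of $T_x$ at distance $l$ from $x$. Thus $\gamma_x^{(0)}=c_x$ and $\gamma_x^{(l)}\downarrow\gamma_x$. Define $b_x^{(l)}$ like $b_x$, with $\gamma^{(l)}$ in place of $\gamma$. Then
\[
m_l(v):=\EE\Big[\sum_ie^{-vb_i^{(l)}}\Big]\uparrow m(v)\qquad\text{for every }v\ge0.
\]
For $|x|=N$ put $U(x)=\sum_{\rt<y\le x}b_y^{(N-|y|)}$. This variable is at least $V(x)$, and depends only on the weighted tree up to generation $N$. By the branching property and induction on $N$,
\[
h_N(p):=\EE\Big[\sum_{|x|=N}\big(\lambda^Ne^{-uU(x)}\big)^p\Big]=\lambda^{pN}\prod_{l=0}^{N-1}m_l(pu).
\]
Hence $h_N(p)^{1/N}$ increases to $\lambda^pm(pu)$. Each $h_N$ is lower semicontinuous by Fatou's lemma. The sets $\{h_N>1\}$ therefore form an increasing open cover of $[0,1]$, and we can fix $N$ with $h_N>1$ on $[0,1]$.

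Let $\Omega_K$ be the set of weighted trees whose generations $1,\dots,N$ contain at most $K$ vertices in total, all with $c_y\le K$. The same compactness argument gives $K$ such that
\[
\EE\Big[1_{T\in\Omega_K}\sum_{|x|=N}\big(\lambda^Ne^{-uU(x)}\big)^p\Big]>1\qquad\text{for all }p\in[0,1].
\]
Define a tree $S$ with root $\rt$ as follows. If $z\in S$ and $T_z\notin\Omega_K$, then $z$ has no child in $S$. If $T_z\in\Omega_K$, its children in $S$ are its descendants $x$ in generation $|z|+N$, with marks $\lambda^Ne^{-uU(x)}$, where $U$ is computed in $T_z$. On $\Omega_K$ we have $0\le U\le K^2$, so Theorem \ref{thm:far} applies to $S$.

With positive probability, $S$ therefore carries a non-negative unit flow of finite energy from $\rt$ to infinity. We regard this flow as a probability measure on the rays of $T$, and write $\mu(z)$ for the mass of the rays through $z\in T$. The product of the marks on the way to $x\in S$ is at most $\lambda^{|x|}e^{-uV(x)}$, so
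\[
\mathcal E:=\sum_{x\in S}\mu(x)^2\lambda^{-|x|}e^{uV(x)}<\infty.
\]

\emph{Second moment.} On this event, put $\pi(z)=Q_u^T[z\in\cC]$ and
\[
X_n=\sum_{|x|=n}\frac{\mu(x)}{\pi(x)}1_{x\in\cC}.
\]
Then $E_u^T[X_n]=1$. If $z$ is the last common ancestor of $x$ and $y$, Theorem \ref{thm:tei} gives $Q_u^T[x,y\in\cC]=\pi(x)\pi(y)/\pi(z)$. Hence
\[
E_u^T[X_n^2]\le\sum_{|z|\le n}\frac{\mu(z)^2}{\pi(z)}.
\]
Let $S(z)$ be the set of $x\in S$ with $x>z$ and $|x|\le|z|+N$. Then $\mu(z)=\sum_{x\in S(z)}\mu(x)$ and $|S(z)|\le K$, and each $x$ belongs to at most $N$ of the sets $S(z)$. For $x\in S(z)$,
\[
\pi(z)\ge\pi(\hat x)=e^{-u(V(x)+\gamma_x)}\ge e^{-uK}e^{-uV(x)}.
\]
The Cauchy-Schwarz inequality now gives $E_u^T[X_n^2]\le NKe^{uK}\lambda^{n+N}\mathcal E$. Since $Q_u^T[\cD\ge n]\ge1/E_u^T[X_n^2]$, with positive probability
\begin{equation}\label{eq:low}
\liminf_{n\to\infty}\frac1n\log Q_u^T[\cD\ge n]\ge-\log\lambda.
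\end{equation}
By \eqref{eq:path}, $Q_u^T[\cD\ge n+1]\ge e^{-ub_i}Q_u^{T_i}[\cD\ge n]$, so the failure of \eqref{eq:low} is an inherited property. Thus \eqref{eq:low} holds $\Pb$-a.s., and we let $\lambda$ decrease to $e^{-\alpha(u)}$ along a sequence.
\end{proof}

\begin{rem}
By Proposition \ref{prop:gw} the annealed rate is $\log m(u)$. If $\PP[Z\le1]>0$, then $f'(q)>0$, and by \eqref{eq:minf} this rate stays bounded as $u\to\infty$. In that case $\log m(v)/v$ attains a negative global minimum, beyond which the quenched rate $\alpha(u)$ is exactly linear in $u$. This is the freezing phenomenon known for directed polymers on trees \cite{DS}.
\end{rem}

\section{The spectral gap and the expansion at $u^*$}

From now on we assume \eqref{A1}. Let $u>0$ and $t=\min(1,-\log\cL_u(1))$. By \eqref{eq:phi} and Jensen's inequality, $\cL_u(c)\le e^{-t\min(c,1)}$. Since $0<t\le1$, \eqref{A1} gives
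\begin{equation}\label{eq:expmom}
\EE\Big[e^{t\varepsilon Z}\prod_i\cL_u(c_i)\Big]<\infty.
\end{equation}
With \eqref{eq:AL}, this shows that $m(u)<\infty$ for all $u>0$. By \eqref{eq:M}, $m$ is a Laplace transform, so it is holomorphic on the right half-plane, and $m'<0$ on $(0,\infty)$. Hence $u^*<\infty$, $m(u^*)=1$ and $\kappa\in(0,\infty)$. Also $\sigma^2=g_{u^*}''(1)$ lies in $(0,\infty)$, and it is the variance of the critical offspring law. We abbreviate $A=A_{u^*}$ and $\cM=\cM_{u^*}$. The letter $C$ denotes non-random constants.

\begin{prop}\label{prop:gap}
The operator $\cM$ is bounded on $L^2$. There are $\rho\in(0,1)$ and $w\in L^2$, with $\cM w=w$ and $\EE[w]=1$, such that
\begin{equation}\label{eq:gap}
\big\|\cM^kG-\EE[G]\,w\big\|_2\le C\rho^k\|G\|_2\qquad\text{for all }G\in L^2,\ k\ge0.
\end{equation}
The limit $W$ of Theorem \ref{thm:2} exists a.s., equals $Aw$, and is $\Pb$-a.s. positive.
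\end{prop}

\begin{proof}
It suffices to consider real $G$. Put $H_c(t)=e^{-u^*\phi(c,t)}$ and $\langle G\rangle_c=\EE[H_c(\chi)G]$. For $i\ne j$ we have $b_i+b_j=\gamma_i+\gamma_j+2\sum_{l\ne i,j}\gamma_l$. Expanding the square and using the branching property, we get
\begin{align}
\|\cM G\|_2^2&=m(2u^*)\|G\|_2^2+\EE\Big[\sum_{i\ne j}\langle G\rangle_{c_i}\langle G\rangle_{c_j}\prod_{l\ne i,j}\cL_{2u^*}(c_l)\Big]\notag\\
&\le m(2u^*)\|G\|_2^2+\frac{\sigma^2}{A}\sup_c\langle G\rangle_c^2.\label{eq:LY}
\end{align}
The same computation with $|G|$ justifies the use of Fubini's theorem. In particular $\cM$ is bounded. Since $m(2u^*)<1$, the task is to control $\langle\cM^kG\rangle_c$.

As $m(u^*)=1$, the formula $\int F\,d\nu=\EE[\sum_ie^{-u^*b_i}F(b_i,c_i)]$ defines a probability $\nu$ on $[0,\infty)\times(0,\infty)$. For bounded $H$ set
\[
\Pi H(t)=\int H\big(b+\phi(c,t)\big)\,\nu(db,dc).
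\]
For each $i$ we have $\chi=b_i+\phi(c_i,\chi_i)$, and on $\{i\le Z\}$ the tree $T_i$ is independent of $(b_i,c_i)$. Hence $\EE[H(\chi)\,\cM G]=\EE[\Pi H(\chi)\,G]$, and by iteration
\begin{equation}\label{eq:dual}
\langle\cM^kG\rangle_c=\EE\big[\Pi^kH_c(\chi)\,G\big].
\end{equation}
Here $\Pi^kH_c$ is the mean of $H_c\circ\psi_1\circ\dots\circ\psi_k$, where the $\psi_j$ are independent maps of the form $\psi(t)=b+\phi(c',t)$ with $(b,c')$ of law $\nu$.

As in Birkhoff's classical contraction argument, give $(0,\infty)$ the distance $|\log s-\log t|$. From $t\,\partial_t\phi\le\phi$ we obtain
\[
|tH_c'(t)|\le1,\qquad0\le\frac{t\psi'(t)}{\psi(t)}\le\frac{c'}{b+c'}.
\]
So $H_c$ is $1$-Lipschitz from this metric space to $\mathbb R$, and no $\psi$ increases distances. Since $\nu(b>0)>0$, we can choose $a$ with $p_0:=\nu(c'\le ab)>0$. Call $\psi$ good if $c'\le ab$. A good map is Lipschitz with constant $a/(1+a)$, and its range $(b,b+c')$ has diameter at most $\log(1+a)\le a$.

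If $J$ of the maps $\psi_1,\dots,\psi_k$ are good, it follows that the oscillation of $H_c\circ\psi_1\circ\dots\circ\psi_k$ on $(0,\infty)$ is at most $(1+a)(a/(1+a))^J$. For $J=0$ this holds because $0\le H_c\le1$. The bound extends to $[0,\infty)$ by continuity. Since $J$ is binomial, the oscillation of $\Pi^kH_c$ is at most $(1+a)\rho_0^k$, where $\rho_0=1-p_0/(1+a)$, uniformly in $c$.

Now let $\EE[G]=0$. By \eqref{eq:dual}, $|\langle\cM^kG\rangle_c|\le(1+a)\rho_0^k\|G\|_2$. Then \eqref{eq:LY} gives
\[
\|\cM^{k+1}G\|_2^2\le m(2u^*)\|\cM^kG\|_2^2+C\rho_0^{2k}\|G\|_2^2.
\]
Therefore $\|\cM^kG\|_2\le C\rho^k\|G\|_2$, for any fixed $\rho<1$ larger than $\rho_0$ and $m(2u^*)^{1/2}$. Applied to $G=\cM1-1$, this shows that $\cM^k1$ converges in $L^2$ at rate $\rho^k$. The limit $w$ satisfies $\cM w=w$ and $\EE[w]=1$. Writing a general $G$ as $\EE[G]+(G-\EE[G])$ proves \eqref{eq:gap}.

By \eqref{eq:path} and \eqref{eq:M}, the expected size of generation $k$ of $\cC$ is $W_k=\cM^ke^{-u^*\chi}$. By \eqref{eq:gap} and the Borel-Cantelli lemma, $W_k\to Aw$ a.s. Since $W_{k+1}(T)\ge e^{-u^*b_i}W_k(T_i)$, the property $W_k\to0$ is inherited. As $\EE[w]=1$, it has $\Pb$-probability $0$.
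\end{proof}

We now use the method of bifurcation from a simple eigenvalue, due to Crandall and Rabinowitz \cite{CR}.

\begin{proof}[Proof of \eqref{eq:beta}]
Take $p=2$ in Lemma \ref{lem:hol}. For $\operatorname{Re}u>u^*/2$, \eqref{eq:AL} gives
\[
\ell_{u,G}(c)\le\big(\cL_{u^*}(c)^{1/2}+\|G\|_2\big)^2\le\big(1+A^{-1/2}\|G\|_2\big)^2\cL_{u^*}(c).
\]
By \eqref{eq:expmom}, $\Phi$ is therefore holomorphic near $(u^*,0)$ with values in $L^2$. Its expansion in $G$, uniform for $u$ near $u^*$, is
\begin{equation}\label{eq:taylor}
\Phi(u,G)=\cM_uG-\cN_u(G)+O(\|G\|_2^3),
\end{equation}
where
\[
\cN_u(G)=\sum_{i<j}G(T_i)G(T_j)\prod_{l\ne i,j}e^{-u\gamma_l}.
\]
The operator $\cM_u$ depends holomorphically on $u$, and $\EE[\cN_{u^*}(w)]=\sigma^2/(2A)$.

Let $L_0^2$ be the subspace of centred functions. By \eqref{eq:gap}, $\cM-1$ is invertible on $L^2_0$. For $r\in\mathbb C$ and $Y\in L_0^2$ put
\begin{align*}
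\Psi(u,r,Y)&=r^{-1}\Phi\big(u,r(w+Y)\big)-(w+Y)\\
&=(\cM_u-1)(w+Y)-r\,\cN_u(w+Y)+O(|r|^2).
\end{align*}
Since $\Phi(u,0)=0$, this map extends holomorphically to a neighbourhood of $(u^*,0,0)$. It vanishes at that point, and its derivative there in $(r,Y)$ is
\[
(r,Y)\longmapsto(\cM-1)Y-r\,\cN_{u^*}(w).
\]
This is an isomorphism from $\mathbb C\times L_0^2$ onto $L^2$, because $\cN_{u^*}(w)$ has non-zero mean. By the implicit function theorem, the zeros of $\Psi$ near $(u^*,0,0)$ form a holomorphic curve $(u,r(u),Y(u))$. Taking expectations in $\Psi=0$ gives
\[
m(u)-1=r(u)\Big(\frac{\sigma^2}{2A}+o(1)\Big),\qquad\text{so}\qquad r'(u^*)=-\frac{2A\kappa}{\sigma^2}.
\]

It remains to show that $\theta_u$ lies on this curve. For $u<u^*$ write $\theta_u=r_u(w+Y_u)$, with $r_u=\EE[\theta_u]>0$ and $Y_u\in L_0^2$. As $u\uparrow u^*$ we have $\|\theta_u\|_2^2\le r_u\to0$. By \eqref{eq:Phi} and \eqref{eq:taylor}, it follows that $\|(\cM-1)\theta_u\|_2=o(\|\theta_u\|_2)$. Dividing by $r_u$, we obtain
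\[
\|Y_u\|_2\le C\|(\cM-1)Y_u\|_2=o\big(1+\|Y_u\|_2\big),
\]
so $Y_u\to0$. Thus $(u,r_u,Y_u)$ is a zero of $\Psi$ tending to $(u^*,0,0)$, and $\theta_u=r(u)(w+Y(u))$ for all $u<u^*$ close to $u^*$. The right-hand side is holomorphic near $u^*$, vanishes at $u^*$, and has derivative $-2\kappa W/\sigma^2$ there. Lemma \ref{lem:as} and $\theta_{u^*}=0$ give \eqref{eq:beta}.
\end{proof}

\section{The critical cluster}

Let $\tau$ be a Galton-Watson tree with generating function $g_{u^*}$, under a probability $\mathbf P$. Its offspring law is critical and aperiodic, with variance $\sigma^2$. Let $\zeta_k$ be the size of its generation $k$. We use the following classical facts (see \cite{LP,Ald,LeG}). First, $\mathbf E[\zeta_k]=1$ and $\mathbf E[\zeta_k(\zeta_k-1)]=k\sigma^2$. Next,
\begin{equation}\label{eq:classical}
\mathbf P[\zeta_n>0]\sim\frac2{\sigma^2n},\qquad\mathbf P[\,|\tau|\ge n]\sim\sqrt{\frac2{\pi\sigma^2n}}.
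\end{equation}
Finally, by Aldous' theorem, $\mathsf S(\tau)$ conditioned on $|\tau|=n$ converges in law to $\mathcal T_{\mathbf e}$ for the GHP topology. By averaging over the size, the same is true under the conditioning $|\tau|\ge n$.

To transfer these facts to a fixed tree, we use the idea that a large cluster descends from a single vertex of an early generation. This idea is used for Bernoulli percolation in \cite{AV,AL}.

\begin{defn}
A set $\cB$ of finite non-empty trees is \emph{ascending} if $t\in\cB$ whenever $t_x\in\cB$ for some $x\in t$.
\end{defn}

\begin{lem}\label{lem:compare}
Let $\cB$ be ascending, let $p=\mathbf P[\tau\in\cB]$, and let $F$ be a function on finite non-empty trees with values in $[0,1]$. For every $k\ge1$,
\[
\big\|E_{u^*}^T[F(\cC);\cC\in\cB]-W\,\mathbf E[F(\tau);\tau\in\cB]\big\|_1\le C\rho^k+k\sigma^2p^2+\Delta_k,
\]
where $C$ is the constant in \eqref{eq:gap} and
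\[
\Delta_k=\mathbf E\Big[\sum_{x\in\tau,\,|x|=k}1_{\tau_x\in\cB}\,|F(\tau)-F(\tau_x)|\Big].
\]
\end{lem}

\begin{proof}
Let $G(T)=E_{u^*}^T[F(\cC);\cC\in\cB]$. By Proposition \ref{prop:gw}, $\EE[G]\,w=W\,\mathbf E[F(\tau);\tau\in\cB]$. In view of \eqref{eq:gap}, it suffices to show that $\|G-\cM^kG\|_1\le k\sigma^2p^2+\Delta_k$.

By \eqref{eq:path} and \eqref{eq:M}, $\cM^kG=\sum_{|x|=k}E_{u^*}^T[F(\cC_x);\cC_x\in\cB]$. Let $N$ be the number of $x\in\tau$ with $|x|=k$ and $\tau_x\in\cB$. Proposition \ref{prop:gw} gives
\[
\|G-\cM^kG\|_1\le\mathbf E\Big|F(\tau)1_{\tau\in\cB}-\sum_{|x|=k}F(\tau_x)1_{\tau_x\in\cB}\Big|\le\mathbf E|1_{\tau\in\cB}-N|+\Delta_k.
\]
The variables $N$ and $1_{\tau\in\cB}$ have the same mean $p$, and $N\ge1$ implies $\tau\in\cB$. Therefore
\[
\mathbf E|1_{\tau\in\cB}-N|=2\,\mathbf E[(N-1)^+]\le\mathbf E[N(N-1)]=k\sigma^2p^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:tails}]
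The cluster is a.s. finite at $u^*$ by \eqref{eq:crit}. Let $\cB_n$ be either the set of finite trees of height at least $n$ or the set of finite trees of size at least $n$. Both are ascending. Put $p_n=\mathbf P[\tau\in\cB_n]$ and $k=\lceil(\log n)^2\rceil$. Lemma \ref{lem:compare} with $F=1$ and \eqref{eq:classical} give
\[
\big\|p_n^{-1}Q_{u^*}^T[\cC\in\cB_n]-W\big\|_1\le Cn^{-1/2}(\log n)^2.
\]
The right-hand side is summable along $n_j=j^{10}$, so $p_n^{-1}Q_{u^*}^T[\cC\in\cB_n]\to W$ a.s. along this sequence. Since $\cB_n$ decreases with $n$ and $p_{n_{j+1}}/p_{n_j}\to1$, the convergence holds along all integers. Now use \eqref{eq:classical}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:crt}]
Let $\cB_n$ be the set of finite trees of size at least $n$, and keep $p_n$ and $k$ as above. Take $F=\varphi\circ\mathsf S$, where $\varphi$ has values in $[0,1]$ and is Lipschitz for the GHP distance. We bound $\Delta_k$, with constants that may depend on $\varphi$.

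Let $x\in\tau$ with $s=|\tau_x|\ge n$, and put $R_x=|\tau|-s$. Consider the map $\tau\to\tau_x$ which fixes $\tau_x$ and sends all other vertices to $x$. As a correspondence between $\mathsf S(\tau)$ and $\mathsf S(\tau_x)$, it has distortion at most
\[
\frac\sigma2\Big(\frac{R_x}{\sqrt s}+s\Big(\frac1{\sqrt s}-\frac1{\sqrt{s+R_x}}\Big)\Big)\le\frac{\sigma R_x}{\sqrt n}.
\]
The two uniform measures can be coupled so as to agree with probability at least $1-R_x/n$. Hence
\[
|F(\tau)-F(\tau_x)|\le C\min\big(1,R_x/\sqrt n\big)\le Cn^{-1/8}R_x^{1/4}.
\]
For $|x|=k$, subadditivity gives
\[
R_x^{1/4}\le\sum_{j\le k}\zeta_j+\sum_{|y|=k,\,y\ne x}|\tau_y|^{1/4}.
\]
Given the first $k$ generations, the trees $\tau_y$ with $|y|=k$ are independent copies of $\tau$. Also $\mathbf E[|\tau|^{1/4}]<\infty$ by \eqref{eq:classical}, and $\mathbf E[\zeta_j\zeta_k]=1+j\sigma^2$ for $j\le k$. Thus
\[
\Delta_k\le Cn^{-1/8}p_n\sum_{j\le k}\mathbf E[\zeta_j\zeta_k]\le Cn^{-1/8}p_nk^2.
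\]
Lemma \ref{lem:compare} now yields
\[
\big\|p_n^{-1}E_{u^*}^T[F(\cC);\cC\in\cB_n]-W\,\mathbf E[F(\tau)\mid\tau\in\cB_n]\big\|_1\le Cn^{-1/8}(\log n)^4.
\]
This is again summable along $n_j=j^{10}$, and $\mathbf E[F(\tau)\mid\tau\in\cB_n]\to\mathbf E[\varphi(\mathcal T_{\mathbf e})]$. The function $F$ is non-negative and does not depend on $n$, so the monotonicity argument of the previous proof applies. It gives, almost surely,
\[
p_n^{-1}E_{u^*}^T[F(\cC);\cC\in\cB_n]\longrightarrow W\,\mathbf E[\varphi(\mathcal T_{\mathbf e})].
\]
Dividing by the same relation for $\varphi=1$, we find that $E_{u^*}^T[F(\cC)\mid\cC\in\cB_n]\to\mathbf E[\varphi(\mathcal T_{\mathbf e})]$, $\Pb$-a.s. The GHP space is separable, so countably many functions $\varphi$ of this kind determine convergence in law. This proves \eqref{eq:crt} and completes the proof of Theorem \ref{thm:2}.
\end{proof}

\begin{rem}
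Hypothesis \eqref{A1} cannot simply be dropped. Let $Z\ge2$ have finite mean and infinite variance, and let $c_i=1/Z$. Then $m$ is finite and continuous, so $u^*<\infty$ and $m(u^*)=1$. Since $\prod_i\cL_u(c_i)\ge e^{-u}$, we have $\sigma^2=\infty$. For a critical Galton-Watson process of infinite variance, $n\mathbf P[\zeta_n>0]\to0$ (see \cite{LP}). Proposition \ref{prop:gw} and Fatou's lemma then give $\liminf_nnQ_{u^*}^T[\cD\ge n]=0$ a.s., so the one-arm probability is not of order $1/n$.
\end{rem}

\end{document}
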